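\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rkk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Integrability of drifted whole-plane SLE \& LLE]{A Short Route to the Integrability of Drifted Whole-Plane SLE \& LLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the integrability theorems of Duplantier, Han, Nguyen and Zinsmeister \cite{DHNZ} for whole-plane Loewner evolutions.
\begin{itemize}
\item[(1)] Their main theorem computes the two-point function of SLE$_\kappa$ with drift on the complex red parabola. We show that the random variable to be averaged is, almost surely, the announced value times a stochastic exponential of mean one. No equation for the moments is needed.
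\item[(2)] For symmetric L\'evy processes, we obtain their two formulae for the generalized spectrum $\beta(2,q)$ from one positivity argument with $2\times2$ matrices, without hypergeometric functions or Fuchsian theory.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

{\sl ``It is an error to believe that rigor in the proof is the enemy of simplicity.'' (David Hilbert, 1900) \cite{Hil}.}

\medskip

Schramm's process SLE$_\kappa$ \cite{Sch} arises when Loewner's equation is driven by a Brownian motion $\sqrt\kappa B_t$. Duplantier, Han, Nguyen and Zinsmeister \cite{DHNZ} obtained exact results for two extensions of its whole-plane version, in terms of the time-zero conformal map $f$ and of the function
\begin{equation}\label{F}
F(z):=f'(z)^{p/2}\left(\frac z{f(z)}\right)^{q/2},\qquad z\in\D,\quad p,q\in\C.
\end{equation}
\begin{enumerate}
\item For the driving process $\sqrt\kappa B_t+at$, with a \emph{drift} $a\in\R$, their main theorem \cite[Theorem 3.1]{DHNZ} is the identity
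\begin{equation}\label{main}
\E\big[F(z_1)\overline{F(z_2)}\big]=(1-z_1)^\alpha(1-\bar z_2)^{\bar\alpha}(1-z_1\bar z_2)^{-\frac\kappa2|\alpha|^2},
\end{equation}
valid on the complex \emph{red parabola}
\begin{equation}\label{red}
p=\left(2+\frac\kappa2\right)\alpha-\frac\kappa2\alpha^2,\qquad
q-p=(1-ia)\alpha-\frac\kappa2\alpha^2,\qquad\alpha\in\C.
\end{equation}
\item For the L\'evy--Loewner evolution (LLE) driven by a \emph{symmetric L\'evy process}, they determine the generalized integral means spectrum at $p=2$ for two special values of the L\'evy symbol \cite[Theorems 4.1 and 4.2]{DHNZ}.
\end{enumerate}

In Section 2 we prove \eqref{main} for all $\kappa\ge0$, $a\in\R$ and $\alpha\in\C$, and deduce the spectrum along the parabola. Section 3, which is not needed for the main theorem, proves both LLE theorems in their full ranges. We do not address the formula for general $(p,q)$ that \cite[Section 2]{DHNZ} predicts, non-rigorously, from quantum gravity. Before starting, we fix the definitions, compare our method with earlier ones, and work out the deterministic case $\kappa=0$.

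\subsection{Whole-plane Loewner evolution}
Let $(L_t)_{t\ge0}$ be a real function, right-continuous with left limits, with $L_0=0$, and set $\lambda(t):=e^{iL_t}$. By Loewner's theory \cite[Chapter 6]{Pom}, there is a unique Loewner chain of univalent maps $f_t:\D\to\C$, with $f_t(0)=0$ and $f_t'(0)=e^t$, such that
\begin{equation}\label{loewner}
\partial_tf_t(z)=zf_t'(z)\,\frac{\lambda(t)+z}{\lambda(t)-z}\qquad\text{for almost every }t\ge0.
\end{equation}
It is locally Lipschitz in $(t,z)$. Koebe's growth theorem provides an absolute constant $C$ with
\begin{equation}\label{koebe}
|e^{-t}f_t(w)-w|\le C|w|^2,\qquad|w|\le1/2,
\end{equation}
which includes the normalization $f_t(e^{-t}z)\to z$ used in \cite{DHNZ}. We write $f:=f_0$. All powers are defined by the branches of $\log f'(z)$, $\log(f(z)/z)$ and $\log(1-z)$ that vanish at $0$.

\subsection{Mixed moments and their spectrum}
For random $L$, the generalized integral means spectrum \cite{DHLZ,DHNZ} is
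\[
\beta(p,q):=\limsup_{r\to1^-}\frac{\log I(r)}{-\log(1-r)},\qquad
I(r):=\frac1{2\pi}\int_0^{2\pi}\E\,|F(re^{i\theta})|^2\,d\theta.
\]
In every case treated below, the upper limit is a limit.

For $a=0$, formula \eqref{main} was found for $q=0$ in \cite{DNNZ,Lou}, for real exponents in \cite{DHLZ}, and for complex ones in \cite{Ho}. The earlier proofs known to us follow the scheme of \cite{Has,BS}: one derives a second-order PDE for the two-point function, checks that a product Ansatz solves it, and proves that its normalized analytic solution is unique. In \cite{DHLZ,DHNZ} the PDE is the long-time limit of an equation for a radial process. Loutsenko \cite{Lou} reaches it faster, by stationarity, and obtains uniqueness from a nine-term recursion.

The present proof dispenses with all three steps, and the product formula comes out of the computation without being guessed. Its ingredients are well known in other settings. Integration along the Loewner flow is classical \cite{Pom}. Explicit martingales of the reverse chordal flow were used to estimate derivative moments by Rohde and Schramm \cite{RS} and by Lawler \cite{Law}. Identities \eqref{cross} and \eqref{ito} below are holomorphic counterparts of the computations in Sheffield's coupling of reverse SLE with the free field \cite{She}, whose radial version is due to Miller and Sheffield \cite[Section 5]{MS}. Our observation is that, with complex coefficients and run to infinite time, they prove \eqref{main} outright.

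\subsection{The example of the logarithmic spiral}
For $L_t=at$, uniqueness of the chain gives $f_t(z)=e^{(1+ia)t}f(e^{-iat}z)$. Equation \eqref{loewner} becomes $zf'/f=(1-z)/(1+\omega z)$, where $\omega:=\frac{1-ia}{1+ia}\ne-1$. Hence
\[
f(z)=z(1+\omega z)^{-\frac2{1-ia}},\qquad
F(z)=(1-z)^{\frac p2}(1+\omega z)^{-\frac p2-\frac{p-q}{1-ia}}.
\]
When $\kappa=0$, the red parabola is thus the set of exponents for which the last factor disappears, leaving $F(z)=(1-z)^\alpha$.

Since $\arg(1-z)$ is bounded and $|1-re^{i\theta}|\asymp1-r+|\theta|$ for $|\theta|\le\pi$, we have
\begin{equation}\label{circle}
\int_0^{2\pi}\big|(1-re^{i\theta})^\gamma\big|\,d\theta=(1-r)^{-\max\{0,\,-\Re\gamma-1\}+o(1)},\qquad\gamma\in\C.
\end{equation}
The spiral therefore has spectrum $\max\{0,\,-\Re p-1,\,\Re p+2\Re\frac{p-q}{1-ia}-1\}$, as in \cite[Theorem 1.2]{DHNZ}.

\section{Integrability of whole-plane SLE with drift}

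\subsection{Three integrals along the Loewner flow}
For any driving function and $z\in\D$, define $\tilde f_t=\tilde f_t(z)$, $Z_t=Z_t(z)$ and $u_t=u_t(z)$ by
\begin{equation}\label{flow}
\partial_t\tilde f_t=-(1+2u_t)\tilde f_t,\quad\tilde f_0=z,\qquad
Z_t:=\frac{\tilde f_t}{\lambda(t)},\qquad u_t:=\frac{Z_t}{1-Z_t}.
\end{equation}
This is the reverse radial Loewner flow. Because $\Re(1+2u_t)\ge\frac{1-|Z_t|}{1+|Z_t|}$, the modulus $|Z_t|=|\tilde f_t|$ is non-increasing, the flow exists for all times, and
\begin{equation}\label{decay}
|Z_t|\le|z|e^{-ct},\qquad|u_t|\le\frac{e^{-ct}}{1-|z|},\qquad c:=\frac{1-|z|}{1+|z|}.
\end{equation}
These bounds do not depend on the driving function.

\begin{lemma}\label{integrals}
For $z,z_1,z_2\in\D$,
\begin{gather}
\log\frac{f(z)}z=-2\int_0^\infty u_t\,dt,\qquad
\log f'(z)=-2\int_0^\infty(2u_t+u_t^2)\,dt,\label{logs}\\
\log(1-z_1\bar z_2)=-2\int_0^\infty u_t(z_1)\overline{u_t(z_2)}\,dt.\label{cross}
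\end{gather}
\end{lemma}

\begin{proof}
Differentiating \eqref{flow} in $z$ gives $\partial_t\tilde f_t'=-(1+4u_t+2u_t^2)\tilde f_t'$. Thus
\[
e^t\tilde f_t=z\exp\Big(-2\int_0^tu_s\,ds\Big),\qquad
e^t\tilde f_t'=\exp\Big(-2\int_0^t(2u_s+u_s^2)\,ds\Big).
\]
In particular $\tilde f_t=O(e^{-t})$, locally uniformly in $z$. By \eqref{loewner} and \eqref{flow}, $f_t(\tilde f_t(z))$ is constant in $t$, hence equal to $f(z)$. Then \eqref{koebe} shows that $e^t\tilde f_t\to f$ locally uniformly. The derivatives converge too, and \eqref{logs} follows.

Next, write $u_j:=u_t(z_j)$ and
\[
W_t:=\tilde f_t(z_1)\overline{\tilde f_t(z_2)}=Z_t(z_1)\overline{Z_t(z_2)}=\frac{u_1\bar u_2}{(1+u_1)(1+\bar u_2)}.
\]
By \eqref{flow}, $\partial_t\log(1-W_t)=2(1+u_1+\bar u_2)\frac{W_t}{1-W_t}=2u_1\bar u_2$. Integration over $[0,\infty)$ gives \eqref{cross}.
\end{proof}

For the function \eqref{F}, formulae \eqref{logs} combine into
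\begin{equation}\label{logF}
\log F(z)=-\int_0^\infty\big[(2p-q)u_t+pu_t^2\big]\,dt.
\end{equation}

\subsection{Brownian motion with drift}
We use one standard fact. Let $b$ be a continuous adapted complex process such that $\int_0^\infty|b_t|^2dt\le C$ for a deterministic constant $C$. Then
\begin{equation}\label{mean}
\E\,\mathcal E_\infty(b)=1,\qquad\text{where}\quad
\mathcal E_t(b):=\exp\Big(\int_0^tb_s\,dB_s-\frac12\int_0^tb_s^2\,ds\Big).
\end{equation}
Indeed, $|\mathcal E_t(b)|^2=\mathcal E_t(2\Re b)\exp\int_0^t|b_s|^2ds$ has mean at most $e^C$ at every bounded stopping time, since $\mathcal E(2\Re b)$ is a positive supermartingale. So the local martingale $\mathcal E(b)$ is a martingale bounded in $L^2$.

Now let $L_t=\sqrt\kappa B_t+at$. By \eqref{flow} and It\^o's formula,
\[
dZ_t=-Z_t\Big[\Big(1+ia+\frac\kappa2+2u_t\Big)dt+i\sqrt\kappa\,dB_t\Big].
\]
Apply It\^o's formula to $\log(1-Z_t)$ and let $t\to\infty$, as \eqref{decay} permits:
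\begin{equation}\label{ito}
-\log(1-z)=\int_0^\infty\Big[\Big(1+ia+\frac\kappa2\Big)u_t+\Big(2+\frac\kappa2\Big)u_t^2\Big]dt+i\sqrt\kappa\int_0^\infty u_t\,dB_t.
\end{equation}
The equations \eqref{red} of the red parabola can be rewritten as
\[
\Big(1+ia+\frac\kappa2\Big)\alpha=2p-q,\qquad
\Big(2+\frac\kappa2\Big)\alpha-p=\frac\kappa2\alpha^2.
\]
When we add $\alpha$ times \eqref{ito} to \eqref{logF}, the terms in $u_t\,dt$ therefore cancel, and $u_t^2\,dt$ has coefficient $\frac\kappa2\alpha^2$. This says that, almost surely,
\begin{equation}\label{key}
\boxed{\,F(z)=(1-z)^\alpha\,\mathcal E_\infty\big(i\sqrt\kappa\,\alpha\,u(z)\big).\,}
\end{equation}
Set $b_j:=i\sqrt\kappa\,\alpha\,u(z_j)$. Expanding the square $(b_1+\bar b_2)^2$ and using \eqref{cross}, we get
\[
\mathcal E_\infty(b_1)\overline{\mathcal E_\infty(b_2)}
=\mathcal E_\infty(b_1+\bar b_2)\exp\int_0^\infty b_1\bar b_2\,dt
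=\mathcal E_\infty(b_1+\bar b_2)\,(1-z_1\bar z_2)^{-\frac\kappa2|\alpha|^2}.
\]
By \eqref{decay} and \eqref{mean}, $\mathcal E_\infty(b_1+\bar b_2)$ has mean one. Together with \eqref{key}, this completes the proof of the main theorem.

\begin{theo}[{\cite[Theorem 3.1]{DHNZ}}]\label{thm}
Let $\kappa\ge0$ and $a\in\R$, and let $f$ be the time-zero whole-plane map driven by $e^{i(\sqrt\kappa B_t+at)}$. Let $\alpha\in\C$, and let $(p,q)$ be given by \eqref{red}. Then, for all $z_1,z_2\in\D$,
\[
\E\left[f'(z_1)^{\frac p2}\Big(\frac{z_1}{f(z_1)}\Big)^{\frac q2}\,
\overline{f'(z_2)^{\frac p2}\Big(\frac{z_2}{f(z_2)}\Big)^{\frac q2}}\right]
=\frac{(1-z_1)^\alpha(1-\bar z_2)^{\bar\alpha}}{(1-z_1\bar z_2)^{\frac\kappa2|\alpha|^2}}.
\]
\end{theo}

\subsection{The spectrum along the red parabola}
The consequences drawn in \cite[Remark 3.2 and Corollary 3.1]{DHNZ} follow at once.

\begin{cor}
On the red parabola \eqref{red},
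\[
\beta(p,q)=\frac\kappa2|\alpha|^2+\max\{0,\,-2\Re\alpha-1\}.
\]
In particular, for $\kappa>0$ we have $\beta(p,q)=p$ at the real point
\[
p=\frac{(4+\kappa)^2}{8\kappa}\,\rho,\qquad q=\frac{4+\kappa}{2\kappa}\,\rho,\qquad
\rho:=1+\frac{4a^2}{(2+\kappa)^2}.
\]
\end{cor}

\begin{proof}
Take $z_1=z_2$ in Theorem \ref{thm} and use \eqref{circle} with $\gamma=2\alpha$. For the real point, choose $\alpha=\frac{4+\kappa}{2\kappa}\big(1-\frac{2ia}{2+\kappa}\big)$, which has positive real part. Since $\frac\kappa2(\alpha+\bar\alpha)=2+\frac\kappa2$, equations \eqref{red} give $p=\frac\kappa2|\alpha|^2$ and $2p-q=\frac{(2+\kappa)(4+\kappa)}{4\kappa}\rho$. These are the stated values.
\end{proof}

\section{Symmetric L\'evy processes with a special symbol}

From now on $p=2$, $q\in\R$ and $\sigma:=2-q$. The process $L$ is a symmetric L\'evy process, with symbols $\eta_n=\eta_{-n}$ defined by $\E\,e^{inL_t}=e^{-t\eta_n}$. The inequalities $0\le1-\cos nx\le n^2(1-\cos x)$ give $0\le\eta_n\le n^2\eta_1$, so that
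\begin{equation}\label{eta}
\eta_2/4\ge0,\qquad\eta_1-\eta_2/4\ge0.
\end{equation}
The generator $\Lambda$ acts on smooth functions of the angle $\theta$ by $\Lambda e^{in\theta}=-\eta_ne^{in\theta}$.

Loutsenko and Yermolayeva \cite{LY14,LY19} discovered, for $q=0$, that special symbols reduce the moment equation to finitely many ODEs, and \cite{DHNZ} extends this to $q\ne0$. We keep that reduction. The delicate point is then to decide which exponent of the system governs $I(r)$. We shall choose coordinates in which the off-diagonal coefficients are the two non-negative numbers \eqref{eta}, and this forces the largest exponent to prevail.

\subsection{The equation for angular averages}
Let $G(z):=\E|F(z)|^2$. By \eqref{decay} and \eqref{logF}, $F$ is bounded on compact sets by deterministic constants, so $G$ is a positive function given by a convergent power series in $z,\bar z$. We derive its equation by stationarity, as in \cite{Has,Lou}.

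Put $u:=z/(1-z)$ and $V(z):=2\Re[(2+\sigma)u+2u^2]$. After time $t$, the process $Z$ follows the flow started at $Z_t$ and driven by the independent increments $L_{t+s}-L_t$. Hence \eqref{logF} gives
\[
G(z)=\E\Big[e^{-\int_0^tV(Z_s)ds}\,G\big(e^{-iL_t}\tilde f_t(z)\big)\Big].
\]
Subtract $\E\,G(e^{-iL_t}z)$ from both sides, divide by $t$ and let $t\to0$. The left side tends to $-\Lambda G$. On the right, the difference quotient is bounded, and it converges almost surely because $L$ is right-continuous. We obtain
\[
\Lambda G=VG+2\Re\big[(1+2u)z\partial_zG\big].
\]
For $z=re^{i\theta}$, write $1+2u=P+iQ$, with $P=\frac{1-r^2}{|1-z|^2}$ and $Q=\frac{2r\sin\theta}{|1-z|^2}$. Since $z\partial_z(1+2u)=2u+2u^2$ and $2z\partial_z=r\partial_r-i\partial_\theta$, the equation reads
\begin{equation}\label{pde}
\Lambda G=r\partial_r(PG)+\partial_\theta(QG)+\sigma(P-1)G.
\end{equation}

For a real trigonometric polynomial $\psi$ and $0<r<1$, define
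\[
\av\psi:=\frac1{2\pi}\int_0^{2\pi}\psi(\theta)\,(PG)(re^{i\theta})\,d\theta,\qquad
K\psi:=(1-\cos\theta)(\Lambda+\sigma)\psi+\sin\theta\,\psi'.
\]
Integrate \eqref{pde} against $\psi$, moving $\Lambda$ and $\partial_\theta$ onto $\psi$, and use $|1-z|^2=(1-r)^2+2r(1-\cos\theta)$. In the variable $\tau:=\log\frac{1+r}{1-r}$, the result is
\begin{equation}\label{ode}
\frac d{d\tau}\av\psi=\av{K\psi}+\frac{(1-r)^2}{2r}\av{\Lambda\psi}-\sigma(1-r)\av\psi.
\end{equation}
Moreover $(1-r^2)I(r)=\av{|1-z|^2}$, so
\begin{equation}\label{sandwich}
2r\av{1-\cos\theta}\le(1-r^2)I(r)\le4\av1.
\end{equation}

\begin{lemma}\label{PF}
Let $\psi_1,\psi_2$ be real trigonometric polynomials and $v_j:=\av{\psi_j}$. Let $A$ be a real $2\times2$ matrix with $A_{12},A_{21}\ge0$ and larger eigenvalue
\begin{equation}\label{mu}
\mu=\tfrac12\Big(A_{11}+A_{22}+\sqrt{(A_{11}-A_{22})^2+4A_{12}A_{21}}\Big).
\end{equation}
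Assume that, for $j=1,2$ and with constants independent of $r$:
\begin{itemize}
\item[(a)] $v_j>0$ and $v_1+v_2\asymp\av{1-\cos\theta}$;
\item[(b)] $\av{\Lambda\psi_j}\ge-Cv_j$;
\item[(c)] $\av{K\psi_j}=A_{j1}v_1+A_{j2}v_2$;
\item[(d)] either $\mu\ge0$, or $\av1\le C(v_1+v_2)$.
\end{itemize}
Then $\beta(2,q)=1+\mu$.
\end{lemma}

\begin{proof}
{\it $\bullet$ Lower bound.} By the Perron--Frobenius theorem, $\ell A=\mu\ell$ for a non-zero row vector $\ell$ with non-negative entries. For $\psi:=\ell_1\psi_1+\ell_2\psi_2$, equation \eqref{ode} with (b) and (c) gives $\frac d{d\tau}\log\av\psi\ge\mu-o(1)$ as $r\to1$. By (a) and \eqref{sandwich}, $I(r)\ge(1-r)^{-1-\mu+o(1)}$.

{\it $\bullet$ Upper bound.} Fix $\nu>\mu$. Increase $A_{12}$ and $A_{21}$ slightly and let $\ell$ be the left Perron--Frobenius vector of the new matrix. Then $\ell>0$ and $\ell A<\nu\ell$ entrywise. For $\psi:=\ell_1\psi_1+\ell_2\psi_2+\varepsilon$, there is thus $\delta>0$, independent of $r$ and $\varepsilon$, such that
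\[
\av{K\psi}-\nu\av\psi\le-\delta(v_1+v_2)+\varepsilon\big(\sigma\av{1-\cos\theta}-\nu\av1\big).
\]
By (a) and (d), we can fix $\varepsilon>0$ so that the right side is negative for all $r$. Since $|\av{\Lambda\psi}|\le\|\Lambda\psi\|_\infty\av1$ and $\av1\le\av\psi/\varepsilon$, equation \eqref{ode} gives $\frac d{d\tau}\log\av\psi\le\nu+o(1)$. By \eqref{sandwich}, $I(r)\le(1-r)^{-1-\nu+o(1)}$. Let $\nu\downarrow\mu$.
\end{proof}

\subsection{The symbol $\eta_2=4-q$}
From the definition of $K$,
\begin{equation}\label{Kcos}
\begin{split}
K\cos n\theta={}&(\sigma-\eta_n)\cos n\theta+\tfrac12(\eta_n-\sigma+n)\cos(n+1)\theta\\
&+\tfrac12(\eta_n-\sigma-n)\cos(n-1)\theta.
\end{split}
\end{equation}
Here $\eta_2=\sigma+2$, so $K$ preserves the span of the functions $\cos n\theta$, $n\ge2$. The averages $m_n:=\av{\cos n\theta}$, $n\ge2$, are power series in $r$ without constant term, and \eqref{ode} reads
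\[
r(1-r^2)m_n'+(1-r)^2\eta_nm_n=2r\big[\av{K\cos n\theta}-\sigma(1-r)m_n\big].
\]
They all vanish. Otherwise, let $r^N$ be the lowest power occurring in any of them, say in $m_n$ with coefficient $c\ne0$. The terms of order $r^N$ give $(N+\eta_n)c=0$, which is impossible.

The even part of $\theta\mapsto(PG)(re^{i\theta})$ is therefore $\av1+2\av{\cos\theta}\cos\theta$. We choose
\[
\psi_1:=1+2\cos\theta,\qquad\psi_2:=1-2\cos\theta,
\]
so that $v_1=(PG)(r)$ and $v_2=(PG)(-r)$ are positive. Conditions (a), (b) and (d) follow from
\[
\av{1-\cos\theta}=\frac{v_1+3v_2}4,\qquad
\av{\Lambda\psi_1}=-\av{\Lambda\psi_2}=\frac{\eta_1}2(v_2-v_1),\qquad
\av1=\frac{v_1+v_2}2.
\]
By \eqref{Kcos} and $m_2=0$,
\[
\av{K1}=\tfrac\sigma4(v_1+3v_2),\qquad
2\av{K\cos\theta}=(\eta_1-\sigma)v_2-\tfrac12(v_1+v_2).
\]
Their sum and difference give (c), with
\[
A=\begin{pmatrix}-q/4&\eta_1-\eta_2/4\\ \eta_2/4&4-7q/4-\eta_1\end{pmatrix}.
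\]
In view of \eqref{eta}, Lemma \ref{PF} applies, and \eqref{mu} yields the first LLE theorem.

\begin{theo}[{\cite[Theorem 4.1]{DHNZ}}]
For every $q\le4$ and every symmetric L\'evy process with $\eta_2=4-q$,
\[
\beta(2,q)=3-q+\frac12\Big(\sqrt{\eta_1^2-2(2-q)(\eta_1+q-3)}-\eta_1\Big).
\]
\end{theo}

\subsection{The symbol $\eta_2=-q$}
This time we write $x:=\cos\theta$ and choose
\[
\psi_1:=1-x^2,\qquad\psi_2:=(1-x)^2.
\]
Both are non-negative and $\psi_1+\psi_2=2(1-x)$, which gives (a). Condition (b) follows from \eqref{eta} and
\[
\Lambda\psi_1+\eta_2\psi_1=\frac{\eta_2}2,\qquad
\Lambda\psi_2+\eta_1\psi_2=2\Big(\eta_1-\frac{\eta_2}4\Big)x^2+\Big(\eta_1+\frac{\eta_2}2\Big)(1-x^2).
\]
On functions of $x$ we have $K=(1-x)\big[\Lambda+\sigma-(1+x)\partial_x\big]$. Using $\sigma=\eta_2+2$ and $\psi_1-\psi_2=2x(1-x)$, we find
\begin{align*}
K\psi_1&=(1-x)\big[\tfrac12\eta_2+2(1+x)\big]=2\psi_1+\tfrac14\eta_2(\psi_1+\psi_2),\\
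K(\psi_1+\psi_2)&=2(1-x)\big[\eta_1x+\sigma(1-x)+1+x\big]=(2+\eta_1)\psi_1+(2\sigma-\eta_1)\psi_2.
\end{align*}
So (c) holds with
\[
A=\begin{pmatrix}2-q/4&\eta_2/4\\ \eta_1-\eta_2/4&4-7q/4-\eta_1\end{pmatrix}.
\]
The off-diagonal entries are again those of \eqref{eta}, and (d) holds because $\mu\ge A_{11}\ge2$. Lemma \ref{PF} now yields the second LLE theorem.

\begin{theo}[{\cite[Theorem 4.2]{DHNZ}}]
For every $q\le0$ and every symmetric L\'evy process with $\eta_2=-q$,
\[
\beta(2,q)=3-q+\frac12\Big(2-\eta_1+\sqrt{(\eta_1-2)^2+2q(\eta_1+q-3)}\Big).
\]
\end{theo}

\begin{rkk}\emph{Selection of the exponent.}
In \cite{DHNZ}, this value is singled out among three Fuchsian exponents by continuity of the spectrum in the $(q,\eta_1)$-plane, along which the driving process itself varies. The argument above treats each process separately and needs no such continuity.
\end{rkk}

\end{document}
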